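# Sharp heat kernel estimates and endpoint analyticity for the Dirichlet-to-Neumann semigroup on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be the Dirichlet-to-Neumann operator of a divergence-form elliptic operator with real, bounded, measurable coefficients on a bounded Lipschitz domain. We determine the kernel of $e^{-t\Lambda}$ up to multiplicative constants, for all points and all times. It is the elliptic measure seen from depth $t$, averaged at scale $t$. The upper bound persists for complex time. Hence the semigroup is holomorphic on $L^1$ and on the continuous functions, with angle $\pi/2$ in the symmetric case. This was known for $C^{1+\kappa}$ domains with Hölder coefficients. We also characterize when Poisson bounds hold, and answer two questions of Bechtel and Ouhabaz on off-diagonal estimates.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain with boundary $\Gamma$ and surface measure $\sigma$. Put $n=d-1$. Let $A$ be a real measurable matrix, not necessarily symmetric, with $A\xi\cdot\xi\ge\mu|\xi|^2$ and $|A|\le\mu^{-1}$ for some $\mu>0$. Set
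$$L=-\operatorname{div}A\nabla,\qquad \mathfrak a(u,v)=\int_\Omega A\nabla u\cdot\nabla\bar v .$$
Let $\vartheta\in[0,\pi/2)$ be the least number such that $|\arg(A\xi\cdot\bar\xi)|\le\vartheta$ a.e. for all $\xi\in\mathbb C^d\setminus\{0\}$. Thus $\vartheta=0$ if $A$ is symmetric.

The Dirichlet-to-Neumann operator on $L^2(\Gamma)$ is defined by $\Lambda\phi=\psi$ if some $u\in H^1(\Omega)$ with trace $\phi$ satisfies $\mathfrak a(u,v)=\int_\Gamma\psi\bar v\,d\sigma$ for all $v\in H^1(\Omega)$. It is m-sectorial with form domain $H^{1/2}(\Gamma)$. The semigroup $S_z=e^{-z\Lambda}$ is holomorphic and contractive on $L^2(\Gamma)$ for $|\arg z|<\pi/2-\vartheta$. We write $p_z(x,y)$ for its kernel with respect to $\sigma$.

### 1.1 Previous results

**Regular domains.** For smooth domains, Escher [Es] and Engel [En] proved holomorphy on $C(\Gamma)$. Ter Elst–Ouhabaz [EO1] and Gimperlein–Grubb [GG] proved the *Poisson bound*
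$$p_t(x,y)\le \frac{Ct}{(t+|x-y|)^{d}},\qquad 0<t\le1. \tag{P}$$
The best general results are due to ter Elst and Ouhabaz, and assume a $C^{1+\kappa}$ boundary and Hölder coefficients. They give (P) [EO2, EO4]. For symmetric $A$, with a bounded real potential allowed, they also give holomorphy of angle $\pi/2$ on $L^1(\Gamma)$ and $C(\Gamma)$ [EO3].

**Lipschitz domains.** Arendt and ter Elst [AE] proved strong continuity on $C(\Gamma)$, without holomorphy, for symmetric Lipschitz coefficients and potentials satisfying a positivity condition. Uniform and Hölder bounds for the kernel are in [EO1, EW].

Bechtel and Ouhabaz [BO] proved off-diagonal bounds with decay of order one for real symmetric Hölder coefficients. They point out the lack of pointwise kernel bounds on Lipschitz domains and pose three problems, for equations and systems.

1. Do $L^2\to L^q$ off-diagonal bounds of order $1+n(\frac12-\frac1q)$ hold, at least for $q\le 2n/(n-1)$?
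2. Can Hölder continuity of the coefficients be removed? Do any off-diagonal bounds hold for complex coefficients?
3. Does the semigroup extend to all $L^p$, to $L^1$ and to $C(\Gamma)$, as in [EO3]?

**Related work on rough domains.** Kajino–Murugan [KM] and Cao–Chen [CC] estimate heat kernels of boundary trace processes with *harmonic measure* as reference measure. That semigroup differs from $S_t$; here elliptic measure and $\sigma$ may even be mutually singular. David, Decio, Engelstein, Filoche, Mayboroda and Michetti [DDE] give two-sided Robin Green function estimates for $d\ge3$. These describe $(I+\gamma\Lambda)^{-1}$ for real $\gamma>0$, and their proof relies on the maximum principle.

### 1.2 New results

Write $\delta=\operatorname{dist}(\cdot,\Gamma)$, $\Delta(x,r)=\Gamma\cap B(x,r)$ and $\Omega(x,r)=\Omega\cap B(x,r)$. Fix $X_0\in\Omega$ and sufficiently small $r_0,c_0\in(0,1)$. For $x\in\Gamma$ and $r\le r_0$, choose $x_r\in\Omega(x,r/2)$ with $\delta(x_r)\ge c_0r$. For $r>r_0$ put $x_r=x_{r_0}$.

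Let $\omega^X$ be the elliptic measure of $L$ with pole $X$. Let $\omega$ and $\omega_*$ be those of $L$ and $L^*$ with pole $X_0$. Define
$$Q_t(x,y)=\frac{\omega^{x_t}(\Delta(y,t))}{\sigma(\Delta(y,t))},\qquad k(y,r)=\frac{\omega(\Delta(y,r))}{\sigma(\Delta(y,r))},$$
and define $k_*$ in the same way from $\omega_*$.

Constants may depend on $\Omega$, $A$, $X_0$, $r_0$, $c_0$ and on fixed angles and exponents. Unless stated otherwise, they do not depend on points, radii or times. The symbol $\asymp$ means comparability up to such constants.

**Theorem A.** *For all $t>0$ and $x,y\in\Gamma$,*
$$p_t(x,y)\asymp Q_t(x,y).$$
*For $0<t\le1$ and $R=t+|x-y|$, this reads*
$$p_t(x,y)\asymp\frac{t}{R^{d}}\cdot\frac{k_*(x,t)}{k_*(x,R)}\cdot\frac{k(y,t)}{k(y,R)}. \tag{1.1}$$
*If $\theta<\pi/2-\vartheta$, then $|p_z(x,y)|\le C_\theta\,Q_{|z|}(x,y)$ for all $z\neq0$ with $|\arg z|\le\theta$.*

**Theorem B.** *(i) $S$ is a bounded holomorphic $C_0$-semigroup of angle $\pi/2-\vartheta$ on $C(\Gamma)$ and on $L^p(\Gamma)$ for $1\le p<\infty$.*

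*(ii) Let $A$ be symmetric and $V\in L^\infty(\Omega;\mathbb R)$, and suppose $0$ is not a Dirichlet eigenvalue of $L+V$. Let $\Lambda_V$ be the Dirichlet-to-Neumann operator of $L+V$. Then $e^{-z\Lambda_V}$ is a holomorphic $C_0$-semigroup of angle $\pi/2$ on the same spaces.*

Part (ii) is the main theorem of [EO3] with both of its regularity assumptions removed. In particular, the scalar case of Problem 3 has a positive answer, including holomorphy. We do not treat that problem for systems.

For $1<s\le\infty$, write $\omega\in RH_s$ if $\omega\ll\sigma$ and, on every surface ball, the $L^s$-average of $d\omega/d\sigma$ is at most a fixed multiple of its $L^1$-average. By convention $RH_1$ is no condition.

**Theorem C.** *(i) Let $1\le p\le q\le\infty$ and $b=n(\frac1p-\frac1q)$. The estimate*
$$\|1_FS_t1_E\|_{p\to q}\le Ct^{-b}\Big(1+\frac{\operatorname{dist}(E,F)}t\Big)^{-1-b} \tag{1.2}$$
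*holds for all $0<t\le1$ and all measurable $E,F\subset\Gamma$ if and only if $\omega\in RH_{p'}$ and $\omega_*\in RH_q$. In particular, (P) holds if and only if $\omega,\omega_*\in RH_\infty$.*

*(ii) Allow $A$ to be complex, bounded and measurable, with $\operatorname{Re}A\xi\cdot\bar\xi\ge\mu|\xi|^2$. Then there is $\kappa>0$ such that*
$$\|1_FS_t1_E\|_{2\to2}\le C\big(1+\operatorname{dist}(E,F)/t\big)^{-\kappa}\qquad(t>0).$$

**Corollary D.** *In (a)–(d), let $A=I$.*

- *(a) (P) holds on convex domains, and on Lipschitz domains with a uniform exterior ball condition.*
- *(b) (P) fails on every nonconvex polygon, and on some $C^1$ domain in each dimension.*
- *(c) For $d\ge3$ there are a Lipschitz domain and points $x\ne y$ with $p_t(x,y)\to\infty$ as $t\to0$.*
- *(d) On each Lipschitz domain, (1.2) holds for $p=2$ and $2\le q<2+\varepsilon(\Omega)$. For each $q>2$ and $d\ge2$, it fails with $p=2$ on some Lipschitz domain.*
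- *(e) There are real symmetric coefficients on a disc for which (1.2) fails with $p=q=2$.*

Part (d) answers Problem 1 negatively. Part (e) and Theorem C(ii) answer Problem 2: decay of order one can fail for rough coefficients, but decay of some positive order always holds.

### 1.3 Method

Our starting point is the paper of Fukushima, Ji and Kang [FJK]. They encode an interface of resistance $\gamma>0$ by the resolvent $(I+\gamma\Lambda)^{-1}$ of a Dirichlet-to-Neumann map. They then use the semigroup to control the limit $\gamma\to0$.

We use this correspondence in the opposite direction, with complex $\gamma$. At each scale $r\ge|\gamma|$, a solution with resistance $\gamma$ differs from one with resistance zero by a relative error $(|\gamma|/r)^\kappa$. These errors are summable over dyadic scales. An iteration in the spirit of Avellaneda–Lin [AL] therefore transfers the Dirichlet boundary Harnack estimate to the complex Robin problem. A contour integral gives the upper kernel bound, and a normal-family argument gives the lower bound.

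## 2. Preliminaries

Everything proved for $A$ also applies to $A^T$, whose Dirichlet-to-Neumann operator is $\Lambda^*$. We use $\sigma(\Delta(x,r))\asymp(r\wedge1)^n$ without comment. Put
$$[u]_{x,r}=r^{-d/2}\|u\|_{L^2(\Omega(x,r))},\qquad \Omega_s=\{X\in\Omega:\delta(X)<s\},$$
$$\mathcal E_s(v)=\int_\Omega|\nabla v|^2+\frac1s\int_\Gamma|v|^2d\sigma.$$
We use two classical inequalities on Lipschitz domains. The first is Hardy's inequality, $\|v/\delta\|_2\le C\|\nabla v\|_2$ for $v\in H^1_0(\Omega)$. The second is
$$\|v\|^2_{L^2(\Omega_s)}\le Cs^2\mathcal E_s(v)\qquad(v\in H^1(\Omega),\ s>0). \tag{2.1}$$
For small $s$, (2.1) follows by integration along vertical segments in charts. For the remaining $s$ it follows from Friedrichs' inequality.

### 2.1 The resolvent as a Robin problem

Fix $\beta\in(\pi/2,\pi-\vartheta)$. Throughout, $\gamma\ne0$, $|\arg\gamma|\le\beta$ and $\ell=|\gamma|$. Constants do not depend on $\gamma$. Set
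$$\mathfrak a_\gamma(u,v)=\mathfrak a(u,v)+\gamma^{-1}\int_\Gamma u\bar v\,d\sigma .$$
If $|\arg a_1|\le\vartheta$ and $a_2\ge0$, then
$$|a_1+a_2/\gamma|\ge\cos\tfrac{\beta+\vartheta}2\,\big(|a_1|+a_2/\ell\big). \tag{2.2}$$
Hence
$$|\mathfrak a_\gamma(u,u)|\ge c\,\mathcal E_\ell(u),\qquad|\mathfrak a_\gamma(u,v)|\le C\mathcal E_\ell(u)^{1/2}\mathcal E_\ell(v)^{1/2}. \tag{2.3}$$
By Lax–Milgram, each $f\in L^2(\Gamma)$ determines a unique $U_\gamma f\in H^1(\Omega)$ with
$$\mathfrak a_\gamma(U_\gamma f,v)=\gamma^{-1}\int_\Gamma f\bar v\,d\sigma\qquad(v\in H^1(\Omega)).$$
This is the weak form of $Lu=0$, $u+\gamma\partial_\nu u=f$. The trace of $U_\gamma f$ is $J_\gamma f:=(I+\gamma\Lambda)^{-1}f$.

If $\eta$ is real and Lipschitz and $\mathfrak a_\gamma(u,\eta^2u)=0$, then
$$\mathcal E_\ell(\eta u)\le C\|u\nabla\eta\|_{L^2(\Omega)}^2. \tag{2.4}$$
Indeed, (2.2) gives $\|\eta\nabla u\|_2^2+\ell^{-1}\|\eta u\|_{L^2(\Gamma)}^2\le C\|\eta\nabla u\|_2\|u\nabla\eta\|_2$.

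Let $t>0$. If $u$ is real and $\mathfrak a_t(u,v)\ge0$ for all $v\ge0$, then $u\ge0$, as the choice $v=u^-$ shows. So $J_t$ preserves positivity, and so does $S_t=\lim_m J_{t/m}^m$. Since $S_t1=S_t^*1=1$, the operator $S_t$ is a contraction on every $L^p(\Gamma)$.

### 2.2 Local regularity

Call $u\in H^1(\Omega)$ a *$\gamma$-solution in $B(x,r)$* if $\mathfrak a_\gamma(u,v)=0$ for all $v\in H^1(\Omega)$ that vanish outside a compact subset of $B(x,r)$.

**Lemma 2.1.** *Let $x\in\Gamma$ and $0<r\le r_0$.*

- *(a) If $|\gamma|=r$ and $u$ is a $\gamma$-solution in $B(x,r)$, then $u$ is continuous up to $\Gamma$ near $x$, and $|u(x)|\le C[u]_{x,r}$.*
- *(b) Fix $t>0$. If $\mathfrak a_t(u,v)=\int_\Omega h\bar v+\int_\Gamma f\bar v\,d\sigma$ for all $v$, then $\|u\|_{C^\alpha(\overline\Omega)}\le C_t(\|h\|_\infty+\|f\|_\infty)$ for some $\alpha>0$.*
- *(c) If $u\ge0$ and $\mathfrak a_r(u,v)\ge0$ for all $v\ge0$, then $r^{-d}\int_{\Omega(x,r)}u\le C\operatorname*{ess\,inf}_{\Omega(x,r)}u$.*

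*Proof.* We use the standard reflection argument; compare [N]. Flatten $\Gamma$ in a Lipschitz chart. Convert boundary integrals into solid integrals by
$$\int_{x_d=0}a(x')w\,dx'=-\int_{x_d>0}a(x')\,\partial_dw\,dx,$$
with $w=uv$ or $w=v$ and $v$ supported in the chart. Then reflect evenly.

This gives an interior equation or inequality of the type treated in [GT, Chapter 8]. The Robin term with parameter $r$ becomes first-order terms with coefficients $O(1/r)$, which are $O(1)$ after rescaling to unit size. Part (c) is now the weak Harnack inequality [GT, Theorem 8.18]. Part (b) follows from (2.3) and the Hölder estimate [GT, Theorem 8.24].

For (a), write $u=u_1+iu_2$ and $w_\epsilon=(|u|^2+\epsilon^2)^{1/2}$. For Lipschitz $\phi\ge0$ with compact support in $B(x,r)$,
$$\operatorname{Re}A\nabla u\cdot\nabla\frac{\phi\bar u}{w_\epsilon}=A\nabla w_\epsilon\cdot\nabla\phi+\frac{\phi}{w_\epsilon}\Big(\sum_jA\nabla u_j\cdot\nabla u_j-A\nabla w_\epsilon\cdot\nabla w_\epsilon\Big).$$
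The bracket is nonnegative by Cauchy–Schwarz for the symmetric part of $A$. Testing with $\phi u/w_\epsilon$ and letting $\epsilon\to0$ gives
$$\mathfrak a(|u|,\phi)\le r^{-1}\int_\Gamma|u|\phi\,d\sigma.$$
Local boundedness of subsolutions [GT, Theorem 8.17] yields $|u|\le C[u]_{x,r}$ near $x$. So $u_1$ and $u_2$ have bounded Neumann data there, and they are continuous by [GT, Theorem 8.24]. ∎

### 2.3 Existence of the kernel

The Nash inequality $\|\phi\|_2^{2+2/n}\le C\|\phi\|_{H^{1/2}(\Gamma)}^2\|\phi\|_1^{2/n}$ and $L^1$-contractivity give, by Nash's argument applied to $S$ and $S^*$,
$$\|S_t\|_{1\to2}+\|S_t\|_{2\to\infty}\le Ct^{-n/2}\qquad(0<t\le1).$$
By Lemma 2.1(b), the operator $S_\epsilon=J_1S_{\epsilon/2}(I+\Lambda)S_{\epsilon/2}$ maps $L^2(\Gamma)$ boundedly into $C^\alpha(\Gamma)$. Thus $S_\epsilon f(x)=(f,e_x)$, and likewise $S^*_\epsilon f(y)=(f,e_y^*)$, where $e_x,e_y^*\in L^2(\Gamma)$ depend continuously on $x,y$. Then
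$$p_z(x,y)=(S_{z-2\epsilon}e^*_y,e_x).$$
So $z\mapsto p_z$ is holomorphic with values in $C(\Gamma\times\Gamma)$. Taking $\epsilon=c_\theta(|z|\wedge1)$ gives
$$|p_z(x,y)|\le C(|z|\wedge1)^{-n}\qquad(|\arg z|\le\theta<\pi/2-\vartheta). \tag{2.5}$$

### 2.4 Elliptic measure

Let $G(X,Y)$ be the Dirichlet Green function, with $LG(\cdot,Y)$ the point mass at $Y$. We use the following standard facts [CFMS; K, Chapter 1]; for nonsymmetric coefficients see [KKPT, DFM]. There are $K\ge4$ and $N,\alpha>0$ such that the following hold for $x,y\in\Gamma$ and $r\le r_0$. We take $r_0$ so small that $4Kr_0<\delta(X_0)$.

- **(E1) Harnack chains.** If $v$ is a positive solution in $\Omega$, or $v=G(\cdot,X_0)$, then for $X,Y\in\Omega_{r_0}$,
$$v(X)\le C\Big(1+\frac{|X-Y|}{\delta(X)\wedge\delta(Y)}\Big)^Nv(Y).$$
- **(E2) Boundary regularity.** An $H^1$ solution $v$ in $\Omega(x,r)$ with zero trace on $\Delta(x,r)$ vanishes continuously there, and $|v|\le C[v]_{x,r}$ on $\Omega(x,r/2)$. Also $\omega^X(\Gamma\setminus\Delta(x,r))\le C(|X-x|/r)^\alpha$, and $\omega^X(\Delta(x,r))\ge c$ for $X\in\Omega(x,r/2)$.
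- **(E3) Boundary Harnack and Carleson estimates.** If $v_1,v_2$ are positive solutions in $\Omega(x,Kr)$ that vanish continuously on $\Delta(x,Kr)$, then
$$\frac{v_1(X)}{v_1(x_r)}\asymp\frac{v_2(X)}{v_2(x_r)}\le C\qquad(X\in\Omega(x,r)).$$
- **(E4) Comparison with the Green function.** If $|X-y|\ge Kr$, then $\omega^X(\Delta(y,r))\asymp r^{d-2}G(X,y_r)$.

Put $g(x,r)=G(x_r,X_0)$ and $g_*(y,r)=G(X_0,y_r)$. By (E1),
$$g(x',s)\le C(s/t+t/s)^Ng(x,t)\qquad(|x-x'|\le t), \tag{2.6}$$
and likewise for $g_*$. By (E4),
$$k_*(x,r)\asymp g(x,r)/r,\qquad k(y,r)\asymp g_*(y,r)/r\qquad(r\le1+\operatorname{diam}\Omega). \tag{2.7}$$
In particular $\omega$ and $\omega_*$ are doubling. Define
$$\rho(x,y)=c_1|x-y|,\qquad c_1=\min\{1/(4K),\,r_0/\operatorname{diam}\Omega\},$$
so that $\rho(x,y)\le r_0$.

**Lemma 2.2.** *For $0<t\le1$ and $R=t+|x-y|$,*
$$Q_t(x,y)\asymp\frac{R^{2-d}}t\,\frac{g(x,t)}{g(x,R)}\,\frac{g_*(y,t)}{g_*(y,R)}. \tag{2.8}$$
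*After enlarging $N$ to a suitable integer, the following hold for all $s,t,r>0$:*
$$Q_t(x,y)\asymp(t\wedge1)^{-n}\quad\text{if }\rho(x,y)\le t, \tag{2.9}$$
$$Q_s(x',y')\le C(s/t+t/s)^NQ_t(x,y)\quad\text{if }|x-x'|,|y-y'|\le t, \tag{2.10}$$
$$\int_{\Gamma\setminus\Delta(x,r)}Q_t(x,y)\,d\sigma(y)\le C\min\{1,(t/r)^\alpha\}. \tag{2.11}$$

*Proof.* Write $\rho=\rho(x,y)$. If $\rho\le t$, then $\omega^{x_t}(\Delta(y,t))\asymp1$ by (E1) and (E2). This proves (2.9), and (2.8) in this case.

If $t<\rho$, then (E4) gives $Q_t(x,y)\asymp t^{-1}G(x_t,y_t)$. Applying (E3) in each variable,
$$G(x_t,y_t)\asymp G(x_\rho,y_\rho)\frac{g(x,t)}{g(x,\rho)}\frac{g_*(y,t)}{g_*(y,\rho)}.$$
Moreover $G(x_\rho,y_\rho)\asymp\rho^{2-d}$ by (E4) and (2.9). Since $\rho\asymp R$, (2.8) follows.

Estimate (2.10) follows from (2.6), (2.8) and the fact that $Q_t\asymp1$ for $t\ge1$. Finally, by Fubini the left side of (2.11) is at most $C\omega^{x_t}(\{w:|w-x|\ge r-t\})$. Apply (E2) when $r\ge2t$. ∎

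**Lemma 2.3.** *Let $0<s\le r\le r_0$. Suppose $w\in H^1(\Omega;\mathbb C)$ solves $Lw=0$ in $\Omega(x,r)$ and has zero trace on $\Delta(x,r)$. Then*
$$\frac{[w]_{x,s}}{g(x,s)}\le C\,\frac{[w]_{x,r}}{g(x,r)}.$$

*Proof.* We may assume that $w$ is real and, by (2.6), that $s\le r/(4K)$. Let $v(X)=\omega^X(\Gamma\setminus\Delta(x,r/4))$. Then $v\ge c$ on $\Omega\cap\partial B(x,r/2)$: use (E2) where $\delta<r/16$, and then (E1) elsewhere. By (E2) and the maximum principle, $|w|\le C[w]_{x,r}\,v$ in $\Omega(x,r/2)$.

For $X\in\Omega(x,s)$, (E3) at the scales $r/(4K)$ and $s$ gives
$$v(X)\le C\frac{G(X,X_0)}{g(x,r)}\le C\frac{g(x,s)}{g(x,r)}.$$
This proves the lemma. ∎

## 3. Small complex resistance

For $v\in H^1(\Omega)$, let $Pv\in H^1(\Omega)$ be the solution of $LPv=0$ with the same trace as $v$.

**Lemma 3.1.** *There is $\kappa\in(0,1)$ such that, for all $0<\ell\le r$ and $v\in H^1(\Omega)$,*
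$$\|Pv\|_{L^2(\Omega_r)}\le Cr\,(\ell/r)^\kappa\,\mathcal E_\ell(v)^{1/2}.$$
*This also holds for complex $A$ as in Theorem C(ii).*

*Proof.* Let $v_0=(1-\delta/\ell)_+v$. It has the same trace as $v$ and vanishes outside $\Omega_\ell$. By (2.1),
$$\ell^{-1}\|v_0\|_2+\|\nabla v_0\|_2\le C\mathcal E_\ell(v)^{1/2}. \tag{3.1}$$
The function $\zeta=v_0-Pv\in H_0^1(\Omega)$ satisfies $\mathfrak a(\zeta,\phi)=\mathfrak a(v_0,\phi)$ for all $\phi\in H^1_0(\Omega)$.

By Hardy's inequality, multiplication by $\delta^\kappa$ preserves $H^1_0(\Omega)$. Set
$$h=\delta^\kappa\zeta,\qquad\phi=\delta^\kappa h,\qquad e=\kappa h\,\nabla\delta/\delta.$$
Then $\delta^\kappa\nabla\zeta=\nabla h-e$ and $\delta^{-\kappa}\nabla\phi=\nabla h+e$. Hence
$$\int_\Omega A(\nabla h-e)\cdot\overline{(\nabla h+e)}=\int_\Omega\delta^\kappa A\nabla v_0\cdot\overline{(\nabla h+e)}.$$
Hardy's inequality gives $\|e\|_2\le C\kappa\|\nabla h\|_2$. For small $\kappa$, the real part of the left side is therefore at least $\frac\mu2\|\nabla h\|_2^2$. It follows that $\|\nabla h\|_2\le C\ell^\kappa\|\nabla v_0\|_2$, and so
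$$\|\zeta\|_{L^2(\Omega_r)}\le r^{1-\kappa}\|h/\delta\|_2\le Cr^{1-\kappa}\ell^\kappa\|\nabla v_0\|_2 .$$
Combine this with (3.1) and $\ell\le r^{1-\kappa}\ell^\kappa$. ∎

The next proposition is the main step. It says that a complex Robin solution decays at least as fast as the Dirichlet Green function, down to the scale $|\gamma|$.

**Proposition 3.2.** *Let $x\in\Gamma$ and $\ell=|\gamma|\le r\le r_0$. If $u$ is a $\gamma$-solution in $B(x,r)$, then*
$$|u(x)|\le C\,\frac{g(x,\ell)}{g(x,r)}\,[u]_{x,r}.$$

*Proof.* Let $s_j=2^{-j}r$, and let $M$ be the largest index with $s_M\ge\ell$. Put
$$\epsilon_j=(\ell/s_j)^\kappa,\qquad m_j(v)=[v]_{x,s_j}/g(x,s_j).$$
Then $\sum_{j=0}^M\epsilon_j\le(1-2^{-\kappa})^{-1}$. By (2.6), $m_{j+1}(v)\le Cm_j(v)$ for every $v$.

For $0\le j\le M$, choose a real $\eta_j\in C_c^\infty(B(x,s_j))$ equal to $1$ on $B(x,s_{j+1})$, with $|\nabla\eta_j|\le C/s_j$. Define
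$$w_j=u-P(\eta_ju).$$
This function solves $Lw_j=0$ in $\Omega(x,s_{j+1})$ and has zero trace on $\Delta(x,s_{j+1})$. Lemma 3.1 and (2.4) give
$$m_j(u-w_j)\le C\epsilon_j\,m_j(u). \tag{3.2}$$

For $0\le i<M$, write
$$u=w_0+\sum_{j=1}^i(w_j-w_{j-1})+(u-w_i).$$
By Lemma 2.3 and (3.2),
$$m_{i+1}(w_0)\le Cm_1(w_0)\le Cm_0(u),$$
$$m_{i+1}(w_j-w_{j-1})\le Cm_{j+1}(w_j-w_{j-1})\le C\big(\epsilon_jm_j(u)+\epsilon_{j-1}m_{j-1}(u)\big).$$
Also $m_{i+1}(u-w_i)\le C\epsilon_im_i(u)$. Lemma 2.3 is applied only once to each term, so the constants do not depend on $i$ or $j$. Summing,
$$m_i(u)\le Ca_i\quad(0\le i\le M),\qquad a_i:=m_0(u)+\sum_{j<i}\epsilon_jm_j(u).$$
Thus $a_{i+1}\le(1+C\epsilon_i)a_i$. Since $\sum\epsilon_i$ is bounded, $m_M(u)\le Cm_0(u)$.

Finally $\ell\le s_M<2\ell$, so Lemma 2.1(a) gives
$$|u(x)|\le C[u]_{x,\ell}\le Cg(x,\ell)\,m_M(u)\le Cg(x,\ell)\,m_0(u).$$
This is the claim. ∎

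**Proposition 3.3.** *Let $x\in\Gamma$, and let $f\in L^2(\Gamma)$ vanish on $\{y:\rho(x,y)<\ell\}$. Then*
$$|J_\gamma f(x)|\le C\int_\Gamma Q_\ell(x,y)\,|f(y)|\,d\sigma(y).$$

*Proof.* Split $f$ into finitely many disjointly supported pieces. We may then assume that $f$ vanishes outside
$$Z=\{y:r\le\rho(x,y)<2r\},\qquad\text{where }\ell\le r\le r_0.$$
The function $u=U_\gamma f$ is a $\gamma$-solution in $B(x,r)$. We estimate $[u]_{x,r}$ by duality.

Let $h$ be supported in $\Omega(x,r)$ with $\|h\|_2=1$. Let $w\in H^1(\Omega)$ solve $\mathfrak a_\gamma(v,w)=\int_\Omega v\bar h$ for all $v$. By (2.1), the inequality $\mathcal E_r\le\mathcal E_\ell$, and (2.3),
$$\|w\|_{L^2(\Omega_r)}^2\le Cr^2\mathcal E_\ell(w)\le Cr^2\|w\|_{L^2(\Omega_r)}.$$
So $\|w\|_{L^2(\Omega_r)}\le Cr^2$.

For $y\in Z$, the balls $B(y,r)$ and $B(x,r)$ are disjoint. Hence $w$ is a $\bar\gamma$-solution for $A^T$ in $B(y,r)$, and Proposition 3.2 gives
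$$|w(y)|\le Cr^{2-d/2}\,g_*(y,\ell)/g_*(y,r).$$
Now $\int_\Omega u\bar h=\mathfrak a_\gamma(u,w)=\gamma^{-1}\int_\Gamma f\bar w\,d\sigma$. Taking the supremum over $h$,
$$[u]_{x,r}\le C\,\frac{r^{2-d}}\ell\int_Z\frac{g_*(y,\ell)}{g_*(y,r)}|f(y)|\,d\sigma(y).$$
Apply Proposition 3.2 to $u$. Since $r\asymp\ell+|x-y|$ for $y\in Z$, the claim follows from (2.8). ∎

## 4. Proof of Theorem A

### 4.1 The upper bound

Let $|\arg z|\le\theta<\pi/2-\vartheta$ and $t=|z|$. If $\rho(x,y)\le t$, the bound follows from (2.5) and (2.9). So assume $t<\rho(x,y)$.

Choose $\beta\in(\pi/2+\theta,\pi-\vartheta)$. Let $\mathcal C$ consist of the rays $\{\arg\lambda=\pm\beta,\ |\lambda|\ge1/t\}$ and the arc $\{|\lambda|=1/t,\ |\arg\lambda|\le\beta\}$, oriented upwards. Then
$$S_z=\frac1{2\pi i}\int_{\mathcal C}e^{\lambda z}J_{1/\lambda}\,\frac{d\lambda}\lambda,\qquad|e^{\lambda z}|\le Ce^{-ct|\lambda|}\ \text{ on }\mathcal C. \tag{4.1}$$
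Take sufficiently small neighbourhoods $F$ of $x$ and $E$ of $y$. For $f$ supported in $E$ and $\lambda\in\mathcal C$, Proposition 3.3 and (2.10) give
$$|J_{1/\lambda}f|\le C(t|\lambda|)^NQ_t(x,y)\|f\|_1\quad\text{on }F.$$
By (4.1), $|S_zf|\le CQ_t(x,y)\|f\|_1$ on $F$. Since $p_z$ is continuous,
$$|p_z(x,y)|\le CQ_{|z|}(x,y). \tag{4.2}$$

### 4.2 A lower bound for the resolvent

For $d\ge3$, estimates of the following kind also follow from [DDE]. We give a direct proof for all $d\ge2$.

**Lemma 4.1.** *For $0<t\le r_0$, integers $m\ge1$ and $0\le f\in C(\Gamma)$,*
$$J_t^mf(x)\ge c_m\int_\Gamma Q_t(x,y)f(y)\,d\sigma(y).$$

*Proof.* Let $u=U_tf$. For $y\in\Gamma$, let $w$ solve $\mathfrak a_t(v,w)=t^{-d}\int_{\Omega(y,t)}v$ for all $v$. Both functions are nonnegative and continuous. Lemma 2.1(c) applies to $u$, and to $w$ with $A^T$ in place of $A$.

Take a cutoff $\eta$ equal to $1$ on $B(y,t)$, with $\mathcal E_t(\eta)\le Ct^{d-2}$. Since $\mathfrak a_t(\eta,w)\ge c$, (2.3) gives $\mathcal E_t(w)\ge ct^{2-d}$. Hence
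$$t^{-d}\int_{\Omega(y,t)}w=\mathfrak a_t(w,w)\ge ct^{2-d}.$$
By Lemma 2.1(c), $w\ge ct^{2-d}$ on $\Delta(y,t)$. Applying the same lemma to $u$,
$$u(y)\ge c\,\mathfrak a_t(u,w)=\frac ct\int_\Gamma fw\,d\sigma\ge ct^{-n}\int_{\Delta(y,t)}f\,d\sigma. \tag{4.3}$$
Lemma 2.1(c), the interior Harnack inequality, (4.3) and Fubini now give
$$u(x)\ge cu(x_t)=c\int_\Gamma u\,d\omega^{x_t}\ge c\int_\Gamma Q_t(x,y)f(y)\,d\sigma(y).$$
This is the case $m=1$. For the induction step, apply (4.3) with $J_t^mf$ in place of $f$, and use (2.10). ∎

### 4.3 The lower bound

Let $t\le r_0$, and fix $\theta\in(0,\pi/2-\vartheta)$. On the sector $\Sigma=\{z\neq0:|\arg z|<\theta\}$ consider
$$\Phi_{t,x,y}(z)=p_{tz}(x,y)/Q_t(x,y).$$
This function is holomorphic. With constants independent of $t,x,y$, it satisfies
$$|\Phi(z)|\le C_2\big(|z|+|z|^{-1}\big)^N,\qquad\Phi\ge0\text{ on }(0,\infty),\qquad\int_0^\infty s^Ne^{-s}\Phi(s)\,ds\ge c_2. \tag{4.4}$$
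The first property follows from (4.2) and (2.10). The second is positivity of the semigroup. For the third, use
$$J_t^{N+1}=\frac1{N!}\int_0^\infty s^Ne^{-s}S_{ts}\,ds .$$
The kernel of this operator is continuous, by the first property and dominated convergence. Apply Lemma 4.1 to functions $f$ concentrating at $y$, and use (2.10).

Let $\mathcal F$ be the set of all holomorphic functions on $\Sigma$ satisfying (4.4). By Montel's theorem and dominated convergence, $\mathcal F$ is compact for locally uniform convergence. No member of $\mathcal F$ vanishes identically, so each has only finitely many zeros in $[\frac13,\frac23]$. The continuous functional
$$(\Phi,\Psi)\mapsto\int_{1/3}^{2/3}\Phi(s)\Psi(1-s)\,ds$$
is therefore strictly positive on $\mathcal F\times\mathcal F$. By compactness it has a minimum $c_3>0$.

For $w\in\Delta(y,t)$, take $\Phi=\Phi_{t,x,w}$ and $\Psi=\Phi_{t,w,y}$. Using (2.9) and (2.10), we obtain
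$$\int_{1/3}^{2/3}p_{ts}(x,w)\,p_{t(1-s)}(w,y)\,ds\ge c_3Q_t(x,w)Q_t(w,y)\ge ct^{-n}Q_t(x,y).$$
Integrate over $w\in\Delta(y,t)$. By positivity and the semigroup law, the left side becomes at most $\frac13p_t(x,y)$. Hence $p_t(x,y)\ge cQ_t(x,y)$ for $t\le r_0$.

For $t>r_0$, the semigroup law and $S_{t-r_0}1=1$ give $p_t\ge\min p_{r_0}\ge c$, while $Q_t\le C$. Finally, (1.1) follows from (2.7) and (2.8). ∎

## 5. Proof of Theorem B

**(i)** Let $|\arg z|\le\theta<\pi/2-\vartheta$. By (4.2) and (2.11), $\|S_z\|_{\infty\to\infty}\le C$. The same estimate for $A^T$ gives $\|S_z\|_{1\to1}\le C$, and interpolation covers all $p$.

By §2.3, $z\mapsto S_z$ is holomorphic in operator norm on $C(\Gamma)$ and on each $L^p(\Gamma)$. Since $S_z1=1$, (2.11) gives, for $f\in C(\Gamma)$ and $r>0$,
$$\|S_zf-f\|_\infty\le C\sup_{|x-y|<r}|f(x)-f(y)|+C(|z|/r)^\alpha\|f\|_\infty .$$
This proves strong continuity on $C(\Gamma)$. By density it also holds on $L^p(\Gamma)$ for $p<\infty$.

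**(ii)** The operator $\Lambda_V$ is defined as $\Lambda$ is, with $\mathfrak a(u,v)+\int_\Omega Vu\bar v$ in place of $\mathfrak a(u,v)$. It is self-adjoint and bounded below [AE, §3].

Let $L_D$ be the Dirichlet realization of $L$. For $\phi\in C(\Gamma)$ put
$$H\phi(X)=\int_\Gamma\phi\,d\omega^X,\qquad H_V\phi=H\phi-(L_D+V)^{-1}(VH\phi).$$
The inverse $(L_D+V)^{-1}$ is bounded on $L^\infty(\Omega)$ by [GT, Theorem 8.15]. So $H_V:C(\Gamma)\to L^\infty(\Omega)$ is bounded. If also $\phi\in H^{1/2}(\Gamma)$, then $H_V\phi$ is the $H^1$ solution of $(L+V)u=0$ with trace $\phi$.

Define $W\phi\in H^1(\Omega)$ by
$$\mathfrak a_1(W\phi,v)=\int_\Omega V(H_V\phi)\,\bar v\qquad(v\in H^1(\Omega)),$$
and let $T\phi$ be its trace. By Lemma 2.1(b), $T$ is compact on $C(\Gamma)$.

Fix $\beta\in(\pi/2,\pi)$ and let $|\arg\lambda|\le\beta$. By (i), the operators $J_{1/\lambda}$ are uniformly bounded on $C(\Gamma)$ and tend strongly to $I$ as $|\lambda|\to\infty$. Since $T$ is compact,
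$$T_\lambda:=\big(I-(1-\lambda^{-1})J_{1/\lambda}\big)T\longrightarrow0$$
in operator norm. For large $|\lambda|$ and $f\in C(\Gamma)$, set
$$\phi=\lambda^{-1}(I+T_\lambda)^{-1}J_{1/\lambda}f,\qquad u=\lambda^{-1}U_{1/\lambda}\big(f+(\lambda-1)T\phi\big)-W\phi .$$
The trace of $u$ is $\lambda^{-1}J_{1/\lambda}f-T_\lambda\phi=\phi$. The definitions of $U_{1/\lambda}$ and $W$ give
$$\mathfrak a(u,v)+\int_\Omega V(H_V\phi)\,\bar v=\int_\Gamma(f-\lambda\phi)\bar v\,d\sigma\qquad(v\in H^1(\Omega)).$$
Thus $u-H_V\phi$ belongs to $H^1_0(\Omega)$ and is annihilated by $L$. So $u=H_V\phi$, and $(\lambda+\Lambda_V)\phi=f$. We have shown that
$$\lambda(\lambda+\Lambda_V)^{-1}=(I+T_\lambda)^{-1}J_{1/\lambda}\quad\text{on }C(\Gamma).$$

The right side is uniformly bounded for large $|\lambda|$ in the sector, and it tends strongly to $I$. So the part of $-\Lambda_V$ in $C(\Gamma)$ is densely defined and generates a holomorphic $C_0$-semigroup of angle $\beta-\pi/2$. This semigroup agrees with the $L^2$ semigroup because the resolvents agree. Now let $\beta\uparrow\pi$.

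Self-adjointness and duality give the same operator bounds on $L^1$ and $L^\infty$. Interpolation and density of $C(\Gamma)$ give the assertion on $L^p$. ∎

## 6. Off-diagonal estimates and examples

### Proof of Theorem C(i)

For $t\le r$ and $1\le s\le\infty$, let
$$B_s(y,r,t)=\frac{\|k(\cdot,t)\|_{L^s(\Delta(y,r))}}{\sigma(\Delta(y,r))^{1/s}\,k(y,r)},$$
and define $B_s^*$ from $k_*$ in the same way. Fubini and doubling give $B_1\asymp1$, so $B_s\ge c$. We claim that
$$\omega\in RH_s\iff\sup_{y\in\Gamma,\ t\le r}B_s(y,r,t)<\infty. \tag{6.1}$$

For $s=1$ this has just been noted, so let $s>1$. The forward implication follows from Jensen's inequality, Fubini and doubling.

Conversely, suppose the supremum is finite. Then $k(\cdot,t)$ has a weak-$*$ limit $k_0\in L^s(\Gamma)$ along some sequence $t\to0$. For continuous $\phi\ge0$, Fubini gives
$$\int\phi\,d\omega\le C\liminf_{t\to0}\int\phi\,k(\cdot,t)\,d\sigma.$$
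Hence $\omega\le Ck_0\sigma$, and lower semicontinuity of the norm gives the reverse Hölder inequality. This proves (6.1). By a covering argument it suffices to test (6.1) for $r\le r_0$.

*Necessity.* Let $t\le r\le r_0$ and $|x-y|=4r$. Either one of $x,y\in\Gamma$ may be prescribed arbitrarily. Put $F=\Delta(x,r)$ and $E=\Delta(y,r)$. By (1.1), on $F\times E$,
$$p_t(x',y')\asymp\frac t{r^d}\,\frac{k_*(x',t)}{k_*(x,r)}\,\frac{k(y',t)}{k(y,r)} .$$
The right side is a positive kernel of rank one. Therefore
$$\|1_FS_t1_E\|_{p\to q}\asymp t\,r^{-1-b}\,B_q^*(x,r,t)\,B_{p'}(y,r,t).$$
If (1.2) holds, the product of the last two factors is bounded. Each is bounded below, so each is bounded above. Now apply (6.1).

*Sufficiency.* For $r=2^jt$, $j\ge0$, let $T_r$ have kernel $p_t(x,y)1_{\{r\le t+|x-y|<2r\}}$. Take a maximal $r$-separated set $\{w_i\}\subset\Gamma$. By (1.1), this kernel is at most
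$$C\sum_i\frac t{r^d}\,\frac{k_*(x,t)1_{\Delta(w_i,r)}(x)}{k_*(w_i,r)}\,\frac{k(y,t)1_{\Delta(w_i,3r)}(y)}{k(w_i,r)}.$$
By (6.1), each summand has $L^p\to L^q$ norm at most $Ctr^{-1-b}$. The balls have bounded overlap and $p\le q$, so $\|T_r\|_{p\to q}\le Ctr^{-1-b}$. Summing over $r>(t+\operatorname{dist}(E,F))/2$ gives (1.2).

Since the kernel is continuous, the case $(p,q)=(1,\infty)$ of (1.2) is equivalent to (P). ∎

### Proof of Theorem C(ii)

Estimates (2.2)–(2.4), Lemma 3.1 and formula (4.1) remain valid for complex $A$.

Let $D=\operatorname{dist}(E,F)\ge\ell$, and let $u=U_\gamma f$ with $f$ vanishing outside $E$. Then $u=Pu$, and $\mathcal E_\ell(u)\le C\ell^{-1}\|f\|_2^2$ by (2.3). The function $\eta=(1-\operatorname{dist}(\cdot,F)/D)_+$ equals $1$ on $F$ and vanishes on $E$ and on $\Omega\setminus\Omega_D$. So (2.4) and Lemma 3.1 give
$$\|J_\gamma f\|_{L^2(F)}^2\le\ell\,\mathcal E_\ell(\eta u)\le C\ell D^{-2}\|u\|^2_{L^2(\Omega_D)}\le C(\ell/D)^{2\kappa}\|f\|_2^2 .$$
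For $t\le D$, insert this into (4.1). For $t>D$, use contractivity on $L^2$. ∎

### Proof of Corollary D

In (a)–(d) we have $g=g_*$.

**(a)** For small $r$, take an exterior ball $B(X^*,r/4)$ touching $\Gamma$ at $x$. Let $v$ be the radial harmonic function about $X^*$ that equals $0$ at radius $r/4$ and $1$ at radius $r/2$. Then $v\ge0$ on $\overline\Omega$, $v\ge1$ on $\partial B(x,r)$, and $v(X)\le C|X-x|/r$.

By (E3) and the maximum principle, $G(\cdot,X_0)\le Cg(x,r)\,v$ in $\Omega(x,r)$. Hence $g(x,t)/t\le Cg(x,r)/r$ for $t\le r$. By (2.6) this extends to $r\le1+\operatorname{diam}\Omega$. Now (P) follows from (1.1) and (2.7).

**(b)** For fixed $x\ne y$, Theorem A and (2.8) give
$$p_t(x,y)\asymp g(x,t)\,g(y,t)/t\qquad(t\to0), \tag{6.2}$$
with constants depending on $x,y$. By (E3), $g(x,t)$ can be computed, up to constants, from any positive harmonic function near $x$ that vanishes on $\Gamma$. In particular $g(y,t)\asymp t$ if $\Gamma$ is flat near $y$.

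At a vertex $x$ with interior angle $\Theta$, use $\varrho^{\pi/\Theta}\sin(\pi\varphi/\Theta)$ in polar coordinates. For $y$ inside an edge this gives $p_t(x,y)\asymp t^{\pi/\Theta}$, which violates (P) when $\Theta>\pi$.

For the $C^1$ example, let $\Psi(\zeta)=\zeta/\log(i/\zeta)$ on a small upper half-disc $D^+$ centred at $0$. Then
$$\Psi'(\zeta)=\frac1{\log(i/\zeta)}+\frac1{\log^2(i/\zeta)},$$
so $\arg\Psi'(\zeta)\to0$ as $\zeta\to0$. Thus $\operatorname{Re}\Psi'>0$, the map $\Psi$ is injective, and near $0$ its image is the region above a $C^1$ graph. The positive harmonic function $\operatorname{Im}\Psi^{-1}$ vanishes on that graph, and $\operatorname{Im}\Psi^{-1}(it)\asymp t\log(1/t)$.

Take a bounded $C^1$ domain that agrees with $\Psi(D^+)\times\mathbb R^{d-2}$ near $0$ and is flat near another boundary point $y$. Then (6.2) gives $p_t(0,y)\asymp t\log(1/t)$, which violates (P).

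**(c)** Let $\Omega$ agree near each of $x$ and $y$ with the complement of a thin circular cone having its vertex there. Separation of variables gives $g(x,t)\asymp g(y,t)\asymp t^\nu$. Here $\nu>0$, and $\nu(\nu+d-2)$ is the first Dirichlet eigenvalue of $\mathbb S^{d-1}$ minus a small cap.

For $d\ge3$, points have zero capacity in $\mathbb S^{d-1}$, so $\nu\to0$ as the cap shrinks. Choose $\nu<1/2$. Then (6.2) gives $p_t(x,y)\asymp t^{2\nu-1}\to\infty$.

**(d)** Dahlberg's theorem [D] and Gehring's lemma give $\omega\in RH_{2+\varepsilon}$ on every Lipschitz domain. The first assertion follows from Theorem C(i).

For the second, let $\Omega$ agree locally with the product of a planar sector of angle $\Theta\in(\pi,2\pi)$ and $\mathbb R^{d-2}$. By (E3) and (E4), $d\omega/d\sigma\asymp\varrho^{\pi/\Theta-1}$ there, where $\varrho$ is the distance to the edge. Given $q>2$, choose $\Theta$ with $q(1-\pi/\Theta)>1$. Then $d\omega/d\sigma\notin L^q$, so (1.2) fails.

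**(e)** There are real symmetric uniformly elliptic coefficients on a disc whose elliptic measure is singular with respect to $\sigma$ [CFK, MM]. Apply Theorem C(i). ∎
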